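# On the non-overdetermined Borg–Levinson problem in a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a potential in the unit ball of $\mathbb R^d$ from the diagonal of the Neumann spectral function on the boundary. These data depend on $d$ variables, as the potential does. Ramm proved uniqueness when all eigenvalues are simple and asked whether this assumption is needed. We remove it in the disc, for all smooth potentials. We also remove it in the ball of any dimension $d\ge3$, for potentials in a non-quasianalytic class. For arbitrary smooth potentials and $d\ge 3$ we determine the even part, and reduce uniqueness of the odd part to the absence of multiple zeros of explicit trigonometric sums.

## 1. Introduction

Consider the Neumann eigenvalue problem
$$-\Delta\varphi+v(x)\varphi=\lambda\varphi\ \text{ in } D,\qquad \partial_\nu\varphi=0\ \text{ on } S=\partial D,\tag{1.1}$$
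where $\nu$ is the outward normal and
$$D=\{x\in\mathbb R^d:|x|<1\},\quad d\ge2,\qquad v\in C^\infty(\bar D)\ \text{ is real}.\tag{1.2}$$
Let $\lambda_n$ be the eigenvalues, counted with multiplicity, and let $\varphi_n$ be real orthonormal eigenfunctions. The spectral function is
$$\theta_v(x,y,\lambda)=\sum_{\lambda_n<\lambda}\varphi_n(x)\varphi_n(y).\tag{1.3}$$

**Problem 1.** Recover $v$ from $\theta_v(x,y,\lambda)$, $x,y\in S$, $\lambda\in\mathbb R$.

**Problem 2.** Recover $v$ from $\theta_v(x,x,\lambda)$, $x\in S$, $\lambda\in\mathbb R$.

Problem 1 is the multidimensional Borg–Levinson problem. Its data depend on $2d-1$ variables, and uniqueness is classical; see [Be], [NSU], [No]. The data of Problem 2 depend on only $d$ variables.

Problem 2 is also a backscattering problem. For the equation $u_{tt}-\Delta u+vu=0$ in $D$, the response at $x\in S$ to a Neumann impulse at $y\in S$ is
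$$\mathcal N_v(t,x,y)=\sum_n\frac{\sin(t\sqrt{\lambda_n})}{\sqrt{\lambda_n}}\,\varphi_n(x)\varphi_n(y),\qquad t>0.\tag{1.4}$$
Thus in Problem 2 the source and the receiver coincide.

Ramm [R] posed Problem 2 for smooth domains in $\mathbb R^3$ and proved uniqueness when all eigenvalues are simple. In that case the data give $\varphi_n^2|_S$, hence $\pm\varphi_n|_S$, and Problem 2 reduces to Problem 1. He stated as an open question whether simplicity can be dropped. At a multiple eigenvalue only a sum of squares is measured, and the reduction fails. In the ball this happens for every radial potential, and for every potential invariant under a rotation of order at least three.

We make no assumption on multiplicities, and no assumption of smallness, sign or symmetry. We obtain:

(I) uniqueness in Problem 2 for $d=2$ and all $v$ satisfying (1.2) (Theorem 2.1);

(II) uniqueness for $d\ge3$ in a class of potentials which contains functions with arbitrarily small support (Theorem 2.2);

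(III) for $d\ge3$ and all $v$ satisfying (1.2), uniqueness of the even part and a description of the only possible obstruction for the odd part (Theorem 2.2 and Corollary 2.1).

For $d\ge3$ we do not prove uniqueness in the whole class $C^\infty$: the obstruction in (III) is not excluded. We also do not treat domains other than balls.

The proofs use the singularities of $\mathcal N_v(t,x,x)$ at the lengths of closed billiard polygons. The first term that depends on $v$ contains the integrals of $v$ over these polygons. Such integrals determine only the radial part of $v$ for $d=2$, and only the even part for $d\ge3$; see [HI]. Our main step is to recover the rest from the next term. In general that term is quadratic in $v$. A commutator identity shows that it is linear for exactly those spherical harmonics which the first term misses, and gives it explicitly.

The parametrix and the trace formula that we use come from [Ch], [DG], [GM]. Decomposing an operator along the periodic geodesic flow and solving a homological equation is the averaging technique of [W]. For $d=2$ our final integral equation is Cormack's equation [Co]. The coincidences between lengths of closed polygons in the disc are known, see [IHK]; we include a short proof of the special case that we need.

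For point source backscattering in free space, uniqueness and stability were proved in [RU], [Bl] under a bound on the angular derivatives of the difference of the potentials. Our proof uses the reflecting boundary and does not apply to that problem. Multiplicities are also the difficulty in the related problems of [WWX] and [L].

## 2. Main results

Let $v_1,v_2$ satisfy (1.2), put $q=v_1-v_2$, and suppose that
$$\theta_{v_1}(x,x,\lambda)=\theta_{v_2}(x,x,\lambda)\quad\text{for all }x\in S,\ \lambda\in\mathbb R.\tag{2.1}$$

**Theorem 2.1.** *Let $d=2$. Then (2.1) implies $v_1=v_2$.*

For a real spherical harmonic $Y$ of degree $L$, put
$$v_Y(r)=\frac1{|S|}\int_S v(r\omega)Y(\omega)\,d\omega,\qquad 0<r\le1.\tag{2.2}$$
Let $P_L$ be the zonal polynomial of degree $L$ for $S$, normalized by $P_L(1)=1$. Define $\gamma_j=\gamma_{-j}$ by
$$P_L(\cos\psi)=\sum_{j}\gamma_je^{ij\psi}.\tag{2.3}$$
For $d\ge3$, $P_L$ is a Gegenbauer polynomial. Then $\gamma_j>0$ for $j=-L,-L+2,\dots,L$, and the other $\gamma_j$ vanish. For $d=2$ and $L\ge1$, we have $\gamma_{\pm L}=1/2$, and the other $\gamma_j$ vanish. Put
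$$F_L(\alpha)=\sum_{j>0}\frac{j\gamma_j}{\sin j\alpha},\qquad 0<\alpha<\pi/2.\tag{2.4}$$

Let $\mathcal G$ consist of the functions which belong, locally in $D$, to the Gevrey class $G^s$ for every $s>1$. It contains the Denjoy–Carleman class with $M_n=(n\log^2(n+2))^n$, and hence contains partitions of unity.

**Theorem 2.2.** *Let $d\ge3$ and let (2.1) hold. Then:*

*(a) $q(-x)=-q(x)$ in $D$.*

*(b) If $Y$ has odd degree $L$ and $q_Y\not\equiv0$, then $\sup\{r:q_Y(r)\ne0\}=\cos\alpha_0$, where $\alpha_0\in(0,\pi/2)$ is a zero of $F_L$ of multiplicity at least two.*

*(c) If $q\in\mathcal G$, then $v_1=v_2$.*

We do not know whether any $F_L$ has a multiple zero. If none does, then (a) and (b) give uniqueness for all smooth potentials.

**Corollary 2.1.** *Let $d\ge3$.*

*(a) If (2.1) holds and $q$ vanishes in a half of $D$ bounded by a hyperplane through $0$, then $v_1=v_2$.*

*(b) Let $v_1,v_2$ be smooth real functions on $\mathbb R^d$ whose difference is supported in each of two balls with distinct centres. If the data of Problem 2 agree for both balls, then $v_1=v_2$.*

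Part (a) follows at once from Theorem 2.2(a). In part (b), $q$ is odd about two different points. It is therefore periodic, and it vanishes because its support is compact.

Theorems 2.1 and 2.2 are proved in Section 7. The lemmas stated in Sections 3, 4 and 6 are proved in Sections 8–11.

## 3. The boundary wave kernel near the length of a polygon

On $T^*S$ put $p=|\xi|$, and let $g_t$ be the Hamiltonian flow of $p$. Its trajectories project to great circles traversed at unit speed. For $0<p<1$ put $\alpha=\arccos p$.

The ray entering $D$ at $x$ with tangential momentum $\xi$ follows a chord of length $2\sin\alpha$ at distance $p$ from the origin. The billiard map is
$$\beta=g_{2\alpha(p)}.\tag{3.1}$$
We write $Xv(x,\xi)$ for the integral of $v$ over this chord. We write $\langle\cdot\rangle_p$ for the mean over $\{|\xi|=p\}$ with respect to the $O(d)$-invariant probability measure.

Fix $Y$ of degree $L$. Call an angle $\alpha_*$ *admissible* if
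$$\alpha_*=\pi m/N,\qquad N=2^s\ge4,\quad N>L,\quad m\text{ odd},\quad 0<m<N/2.\tag{3.2}$$
Admissible angles are dense in $(0,\pi/2)$. For such an angle put
$$b=\cos\alpha_*,\qquad \ell=2N\sin\alpha_*.$$

**Lemma 3.1.** *There is $\varepsilon\in(0,\sin\alpha_*)$ with the following property. If a broken or gliding ray starts and ends at the same point of $S$, and its length lies in $[\ell-\varepsilon,\ell+\varepsilon]$, then it consists of $N$ chords with $p=b$.*

Choose $\rho\in C_0^\infty(\ell-\varepsilon,\ell+\varepsilon)$ equal to $1$ near $\ell$. For small $h>0$ define
$$K_v(x,y)=\int\rho(t)e^{it/h}\mathcal N_v(t,x,y)\,dt,\qquad \sigma_v(h)=\int_SY(x)K_v(x,x)\,dx.\tag{3.3}$$
The series for $K_v$ given by (1.4) converges in $C^\infty(S\times S)$. Hence $\sigma_v(h)$ is determined by the data of Problem 2.

We use the semiclassical calculus on $S$; see [Z]. Let $\Psi$ denote the pseudodifferential operators of order zero whose symbols have expansions in powers of $h$. If $A,C\in\Psi$ have principal symbols $a,c$, then $[C,A]\in h\Psi$ has leading symbol $(h/i)\{c,a\}$, where $\{c,a\}=H_ca$.

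All operators are considered microlocally in the $\beta$-invariant shell
$$\mathcal U=\{|p-b|<\delta\},$$
where $\delta>0$ is sufficiently small. Inverses are microlocal inverses, and operator identities hold modulo $O(h^\infty)$.

Let $\Lambda$ be the operator equal to $l$ on the space $\mathcal H_l$ of spherical harmonics of degree $l$. On $\mathcal U$ we have $h\Lambda\in\Psi$, with principal symbol $p$. Fix $\chi\in C_0^\infty(b-\delta,b+\delta)$ equal to $1$ near $b$.

**Lemma 3.2.** *There are an elliptic Fourier integral operator $U_0$ of order zero associated with $\beta$, and operators $A_v,W_v\in\Psi$, such that*
$$\sigma_v(h)=2ih\operatorname{tr}\bigl(\chi(h\Lambda)\,Y\,W_v\,U_v^N\bigr)+O(h^\infty),\qquad U_v=U_0(I+hA_v).\tag{3.4}$$
*Moreover:*

*(a) $U_0$ and $W_0$ commute with $O(d)$, and $A_0=0$;*

*(b) $A_v$ has principal symbol $-\frac i2Xv$;*

*(c) $W_0$ has principal symbol $1/\sin\alpha$, and $W_v-W_0\in h^2\Psi$ has leading symbol $h^2v(x)/(2\sin^3\alpha)$.*

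**Lemma 3.3.** *There is $\kappa(h)$, with $|\kappa(h)|$ a positive constant times $h^{3/2-d}$, such that*
$$\operatorname{tr}(CU_0^N)=\kappa(h)\bigl(\langle c\rangle_b+O(h)\bigr)\tag{3.5}$$
*for every $C\in\Psi$ with principal symbol $c$ and compact microsupport in $\mathcal U$.*

## 4. Fourier modes along great circles

Regard $Y$ as a function on $T^*S$, and put
$$y_j=\frac1{2\pi}\int_0^{2\pi}e^{-ijt}\,Y\circ g_t\,dt.\tag{4.1}$$
Then
$$Y=\sum_jy_j,\qquad y_j\circ g_t=e^{ijt}y_j,\qquad y_j\circ\beta=e^{2ij\alpha}y_j.\tag{4.2}$$
Only indices $j$ with $\gamma_j\ne0$ occur. By (3.2), we can take $\delta$ so small that $\sin j\alpha\neq0$ on $\mathcal U$ for $0<|j|\le L$.

For $0<p<1$ define
$$I_j(p)=\int_0^\alpha v_Y\Bigl(\frac p{\cos\psi}\Bigr)\cos j\psi\,\frac{p\,d\psi}{\cos^2\psi}=\int_p^1v_Y(r)\,T_{|j|}\Bigl(\frac pr\Bigr)\frac{r\,dr}{\sqrt{r^2-p^2}},\tag{4.3}$$
where $T_j$ is the Chebyshev polynomial. The first expression shows that $I_j$ is smooth on $(0,1)$.

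**Lemma 4.1.** *We have $\langle y_j\,Xv\rangle_p=2\gamma_je^{-ij\alpha}I_j(p)$.*

**Lemma 4.2.** *Let $\gamma_0=0$. There is $C\in\Psi$, with compact microsupport in $\mathcal U$, such that*
$$\chi(h\Lambda)\,Y\,W_0=C-U_0^{-1}CU_0.\tag{4.4}$$
*Near $p=b$ the principal symbol of $C'=U_0^{-1}CU_0$ is*
$$c'=\frac{i}{2\sin\alpha}\sum_{j\ne0}\frac{e^{ij\alpha}y_j}{\sin j\alpha}.\tag{4.5}$$

Note that $\gamma_0=0$ exactly when $L$ is odd, or $d=2$ and $L\ge1$.

## 5. Asymptotics of the data

Put
$$G(p)=\frac{p^{d-2}}{\sin\alpha}\sum_{j>0}\frac{j\gamma_jI_j(p)}{\sin j\alpha}.\tag{5.1}$$
This function is smooth on $(0,1)$ outside a finite set, and it depends linearly on $v_Y$.

**Proposition 5.1.** *Let $\alpha_*$ be admissible. Then, as $h\to0$,*
$$\sigma_v(h)-\sigma_0(h)=2h^2\kappa(h)\Bigl(\frac{N\gamma_0I_0(b)}{\sin\alpha_*}+O(h)\Bigr).\tag{5.2}$$
*If $\gamma_0=0$, then*
$$\sigma_v(h)=2ih^3\kappa(h)\Bigl(\frac{v_Y(1)}{2\sin^3\alpha_*}-b^{2-d}G'(b)+O(h)\Bigr).\tag{5.3}$$

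*Proof of (5.2).* By Egorov's theorem and Lemma 3.2(b),
$$U_v^N=(I+h\tilde A)U_0^N,\tag{5.4}$$
where $\tilde A\in\Psi$ has principal symbol $-\frac i2\sum_{n=1}^NXv\circ\beta^{-n}$.

On $\{p=b\}$, (3.2) and (4.2) give $\sum_{n=1}^NY\circ\beta^n=Ny_0$. Since $\beta$ preserves the invariant measure, Lemma 4.1 yields
$$\Bigl\langle Y\sum_{n=1}^NXv\circ\beta^{-n}\Bigr\rangle_b=N\langle y_0Xv\rangle_b=2N\gamma_0I_0(b).$$
Now (5.2) follows from (3.4), (3.5), (5.4) and Lemma 3.2(c).

*Proof of (5.3).* Write $W_v=W_0+(W_v-W_0)$ in (3.4). By Lemma 3.2(c), (3.5) and (5.4),
$$\operatorname{tr}\bigl(\chi(h\Lambda)Y(W_v-W_0)U_v^N\bigr)=h^2\kappa(h)\Bigl(\frac{v_Y(1)}{2\sin^3\alpha_*}+O(h)\Bigr).\tag{5.5}$$

For the other term we use (4.4). Cyclicity of the trace gives
$$\operatorname{tr}(CU_v^N)=\operatorname{tr}(U_v^{-1}CU_v\,U_v^N).$$
We also have
$$U_v^{-1}CU_v-C'=h(I+hA_v)^{-1}[C',A_v].$$
Therefore
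$$\operatorname{tr}\bigl(\chi(h\Lambda)YW_0U_v^N\bigr)=\operatorname{tr}\bigl(h(I+hA_v)^{-1}[C',A_v]\,U_v^N\bigr).\tag{5.6}$$
The operator in front of $U_v^N$ on the right belongs to $h^2\Psi$, with leading symbol $-\frac{h^2}2\{c',Xv\}$. By (3.5) and (5.4), the trace (5.6) equals
$$-\tfrac12h^2\kappa(h)\bigl(\langle\{c',Xv\}\rangle_b+O(h)\bigr).\tag{5.7}$$

It remains to compute this mean. Let $\phi(p)$ be a test function supported near $b$. Integration by parts with respect to Liouville measure gives
$$\int\phi(p)\{c',Xv\}=\int\phi'(p)\,Xv\,\{p,c'\}.$$
Liouville measure is a constant times $p^{d-2}dp$ times the invariant probability measure. Hence, near $b$,
$$p^{d-2}\langle\{c',Xv\}\rangle_p=-\frac d{dp}\Bigl(p^{d-2}\langle Xv\,\{p,c'\}\rangle_p\Bigr).\tag{5.8}$$

By (4.2), $\{p,y_j\}=ijy_j$. So (4.5) and Lemma 4.1 give
$$p^{d-2}\langle Xv\,\{p,c'\}\rangle_p=-\frac{p^{d-2}}{\sin\alpha}\sum_{j\ne0}\frac{j\gamma_jI_j(p)}{\sin j\alpha}=-2G(p).$$
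Thus $\langle\{c',Xv\}\rangle_b=2b^{2-d}G'(b)$. Together with (3.4), (5.5) and (5.7), this proves (5.3). ∎

## 6. An Abel equation with a degenerate kernel

**Lemma 6.1.** *Let $r_0>0$. Let $k(p,r)$ be smooth near $(r_0,r_0)$, and let $k(p,p)$ vanish at $p=r_0$ to a finite order $\mu\ge0$. Let $f$ be continuous, and suppose that*
$$\int_p^{r_0}k(p,r)f(r)\frac{r\,dr}{\sqrt{r^2-p^2}}=0\tag{6.1}$$
*for all $p<r_0$ close to $r_0$. Then $f$ vanishes in a left neighbourhood of $r_0$ in each of the following cases:*

*(a) $\mu=0$;*

*(b) $\mu=1$ and $f(r)=O((r_0-r)^n)$ for every $n$;*

*(c) $\mu\ge2$ and $f(r)=O\bigl(\exp(-(r_0-r)^{-\mu})\bigr)$.*

## 7. Proofs of Theorems 2.1 and 2.2

Assume (2.1). Fix $Y$ of degree $L$ and put $f=q_Y$. In this section $I_j$ and $G$ are formed with $f$ in place of $v_Y$.

*Boundary values.* Let $e_v(t,x,y)$ be the Neumann heat kernel for (1.1). For $x\in S$, the data determine
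$$e_v(t,x,x)=\int e^{-t\lambda}\,d_\lambda\theta_v(x,x,\lambda).$$
For $0<t\le1$ and $x,y\in\bar D$, the kernel $e_0$ satisfies the standard bounds (see [D])
$$0\le e_0(t,x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t},\qquad e_0(t,x,x)\ge ct^{-d/2}.$$
Expand $e_v$ in its Duhamel series. In the term linear in $v$, write $v(y)=v(x)+O(|x-y|)$ and use the semigroup property. The sum of the higher terms is $O(t^2e_0(t,x,x))$. We obtain
$$e_v(t,x,x)=e_0(t,x,x)\bigl(1-tv(x)+O(t^{3/2})\bigr).$$
Hence $q=0$ on $S$, and so
$$f(1)=0.\tag{7.1}$$

*The case $\gamma_0\ne0$.* Here $L=0$, or $d\ge3$ and $L$ is even. By (5.2), $I_0(b)=0$ for a dense set of $b$. Thus $I_0\equiv0$ on $(0,1)$. Since $I_0$ is the Abel transform of $f$, we get $f\equiv0$. This proves Theorem 2.2(a).

*The case $\gamma_0=0$.* By (5.3) and (7.1), $G'(b)=0$ for a dense set of $b$. So $G$ is locally constant outside a finite set. Suppose that $f\not\equiv0$, and put
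$$r_0=\sup\{r:f(r)\ne0\}\in(0,1].$$

We claim that $G(p)\to0$ as $p\uparrow r_0$. If $r_0<1$, then $f$ vanishes to infinite order at $r_0$, and so does each $I_j$. The factors $1/\sin j\alpha$ have at most simple poles, so the claim follows. If $r_0=1$, then (7.1) gives $f=O(\alpha^2)$ on $[p,1]$. Hence $I_j=O(\alpha^3)$ and $G=O(\alpha)$.

It follows that $G=0$ in a left neighbourhood of $r_0$. By (4.3) and (5.1), $f$ satisfies (6.1) with the kernel
$$k_0(p,r)=\sum_{j>0}j\gamma_j\,\frac{\sin\alpha}{\sin j\alpha}\,T_j(p/r),\qquad k_0(p,p)=\sin\alpha\,F_L(\alpha).\tag{7.2}$$
Recall that $\sin j\alpha/\sin\alpha$ is a polynomial in $p$, equal to $j$ at $p=1$. Write $r_0=\cos\alpha_0$. There are three possibilities.

1. *$r_0=1$.* Then $k_0$ is smooth near $(1,1)$, and $k_0(1,1)=\sum_{j>0}\gamma_j=1/2$. Lemma 6.1(a) contradicts the definition of $r_0$.

2. *$r_0<1$, and the set $\mathcal J=\{j>0:\gamma_j\ne0,\ \sin j\alpha_0=0\}$ is not empty.* Then $k=(\alpha-\alpha_0)k_0$ is smooth near $(r_0,r_0)$, and
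$$k(r_0,r_0)=\sin\alpha_0\sum_{j\in\mathcal J}\gamma_j\cos j\alpha_0.$$
For $d=2$ this sum has one term. For $d\ge3$, write $\alpha_0=\pi m'/n'$ in lowest terms. Every $j\in\mathcal J$ is odd, hence an odd multiple of $n'$, and so $\cos j\alpha_0=(-1)^{m'}$. In both cases $k(r_0,r_0)\ne0$. Again Lemma 6.1(a) gives a contradiction.

3. *$r_0<1$ and $\mathcal J$ is empty.* Then $k_0$ is smooth near $(r_0,r_0)$. The function $k_0(p,p)$ vanishes at $r_0$ to the same order $\mu$ as $F_L$ does at $\alpha_0$. This order is finite, because $F_L$ is meromorphic and $F_L(\alpha)\sim1/(2\alpha)$ as $\alpha\to0$. Since $f$ vanishes to infinite order at $r_0$, parts (a) and (b) of Lemma 6.1 force $\mu\ge2$.

This proves Theorem 2.2(b).

For $d=2$ the function $F_L(\alpha)=L/(2\sin L\alpha)$ has no zeros. So $q_Y\equiv0$ for every $Y$, and $q=0$. Theorem 2.1 is proved.

Finally let $q\in\mathcal G$, and consider possibility 3. Near $r_0$, the function $f$ belongs to $G^s$ for every $s>1$. Taylor's formula at $r_0$ gives
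$$|f(r)|\le C^{n+1}(n!)^{s-1}(r_0-r)^n\quad\text{for all }n.$$
Optimizing in $n$, we obtain $f(r)=O\bigl(\exp(-c(r_0-r)^{-1/(s-1)})\bigr)$ for some $c>0$. Choose $s$ with $1/(s-1)>\mu$. Lemma 6.1(c) then gives a contradiction. So $q_Y\equiv0$ for every $Y$, which proves Theorem 2.2(c). ∎

## 8. Proofs of Lemmas 3.1 and 3.3

*Proof of Lemma 3.1.* Gliding rays are great circles, so closed ones have length in $2\pi\mathbb Z$.

A broken ray with $n$ chords and angle $\alpha\in(0,\pi/2]$ returns to its starting point exactly when $\alpha=\pi m'/n$ with $m'\in\mathbb N$. Its length is then $2n\sin(\pi m'/n)\ge4m'$. Consequently these lengths accumulate only at points of $2\pi\mathbb Z$. The number $\ell$ is algebraic and nonzero, so $\ell\notin2\pi\mathbb Z$. It therefore suffices to show that $2n\sin\alpha=\ell$ implies $n=N$ and $\alpha=\alpha_*$.

Put $\zeta=e^{2i\alpha}$ and $\zeta_*=e^{2i\alpha_*}$. These are roots of unity of orders $M\ge2$ and $N$. Equality of the lengths means that
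$$(1-\zeta)(1-\zeta^{-1})=(N/n)^2(1-\zeta_*)(1-\zeta_*^{-1}).$$
Apply all automorphisms of $\mathbb Q(\zeta,\zeta_*)$ and take geometric means. With $\Phi_M$ the cyclotomic polynomial, we get
$$\Phi_M(1)^{1/\deg\Phi_M}=\frac Nn\,2^{2/N}.\tag{8.1}$$

If $M$ is a power of a prime, then $\Phi_M(1)$ is that prime. Otherwise $\Phi_M(1)=1$. The exponent of $2$ on the right of (8.1) is congruent to $2/N\in(0,1)$ modulo $\mathbb Z$. Hence $M$ is a power of $2$ and $2/M\equiv2/N \pmod{\mathbb Z}$, that is, $M=N$. Now (8.1) gives $n=N$, and therefore $\alpha=\alpha_*$. ∎

*Proof of Lemma 3.3.* This is the clean trace formula of [DG] in a simple case. The operator $U_0^N$ is associated with $\beta^N=g_{2N\alpha(p)}$. For small $\delta$, the fixed point set of this map in $\mathcal U$ is $\Sigma=\{p=b\}$. On $\Sigma$ we have
$$d\beta^N=I+2N\alpha'(b)\,H_p\otimes dp,\qquad\alpha'(b)\ne0.$$
Hence $\ker(d\beta^N-I)=T\Sigma$.

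The part of $C$ microsupported away from $\Sigma$ contributes $O(h^\infty)$ to the trace. Near a point of $\Sigma$, use normal coordinates on $S$. Then $\partial_xp$ is small, so $\beta^N$ has a generating function $\Theta(x,\eta)$. The trace is thus a finite sum of integrals
$$(2\pi h)^{1-d}\iint e^{i(\Theta(x,\eta)-x\cdot\eta)/h}a(x,\eta;h)\,dx\,d\eta .$$
The critical set of the phase is the hypersurface $\Sigma$, and the phase is nondegenerate in the normal direction.

Since $U_0$ is elliptic, stationary phase in this one direction gives
$$\operatorname{tr}(CU_0^N)=h^{3/2-d}e^{i\phi_0/h}\Bigl(\int_\Sigma c\,d\varpi+O(h)\Bigr),$$
where $\phi_0$ is real and $\varpi$ is a nowhere vanishing smooth complex density. The group $O(d)$ commutes with $U_0$ and acts transitively on $\Sigma$. So $\phi_0$ is the same on all components of $\Sigma$, and $\varpi$ is a nonzero constant multiple of the invariant probability measure. ∎

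## 9. Proof of Lemma 3.2

We use two standard results on the mixed problem with Neumann boundary condition and a smooth potential.

(A) *Propagation of singularities* [MS]; for the formulation in terms of boundary traces see [Ze]. Over $t>0$, every point of the wave front set of $\mathcal N_v(t,x,y)$ has $\tau\ne0$, where $\tau$ is dual to $t$. It corresponds to a generalized ray of length $t$ from $y$ to $x$. The covectors at $y$ and $x$, divided by $|\tau|$, are up to sign the tangential momenta of this ray. In the ball, generalized rays are broken rays and gliding great circles.

(B) *Reflected geometrical optics* [Ch], [GM]. Let the boundary source be microlocalized to rays that meet $S$ transversally. Then, on a bounded time interval, the forward solution operator differs by a smoothing operator from the sum of the successively reflected geometrical optics solutions.

*Construction of $U_v$.* Extend $v$ to a function in $C_0^\infty(\mathbb R^d)$. For $|\omega|=1$ let $a_v(x,\omega;h)\sim\sum_{n\ge0}h^na^{(n)}$, where
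$$a^{(0)}=1,\qquad a^{(n+1)}(x,\omega)=\frac1{2i}\int_{-\infty}^0\bigl((v-\Delta)a^{(n)}\bigr)(x+s\omega,\omega)\,ds.\tag{9.1}$$
Then
$$u(x)=(2\pi h)^{(1-d)/2}\int_{|\omega|=1}e^{i\omega\cdot x/h}a_v(x,\omega;h)\,w(\omega)\,d\omega\tag{9.2}$$
satisfies $(-h^2\Delta+h^2v-1)u=O(h^\infty)$ near $\bar D$.

Points of the phase space of $w$ are oriented lines. Let $w$ be microlocalized to lines whose distance from the origin is within $\delta$ of $b$. Each such line crosses $S$ transversally at an entry point, where $\omega\cdot x=-\sin\alpha$, and at an exit point, where $\omega\cdot x=\sin\alpha$. Splitting (9.2) accordingly, we obtain
$$u|_S=J_v^-w+J_v^+w,\qquad h\partial_\nu u|_S=E_v^-w+E_v^+w.$$

Here $J_v^\pm$ and $E_v^\pm$ are elliptic Fourier integral operators with phase $\omega\cdot x$. Their amplitudes are $a_v$ and $i(\omega\cdot x)a_v+h\partial_\nu a_v$, respectively. Their canonical transformations send a line to its entry point (sign $-$) or exit point (sign $+$), together with its tangential momentum there. Define
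$$U_v=-E_v^+(E_v^-)^{-1},\qquad W_v=\frac1{2i}\Bigl(J_v^-(E_v^-)^{-1}-J_v^+(E_v^+)^{-1}\Bigr).\tag{9.3}$$
Then $U_v$ is associated with $\beta$, and $W_v\in\Psi$ has principal symbol $1/\sin\alpha$. For $v=0$ the construction is $O(d)$-invariant. This gives (a).

The amplitude of $E_v^\pm$ is that of $E_0^\pm$ multiplied by $1+ha^{(1)}+O(h^2)$. Hence $E_v^\pm=E_0^\pm(I+hZ^\pm)$, where the principal symbol of $Z^\pm\in\Psi$ is the value of $a^{(1)}$ at the exit or entry point. By (9.1), the exit value minus the entry value is $-\frac i2Xv$. Egorov's theorem now gives $U_v=U_0(I+hA_v)$ with property (b).

*Dependence of $W_v$ on $v$.* Put $R_v^\pm=E_v^\pm(J_v^\pm)^{-1}$. Its principal symbol is $\pm i\sin\alpha$. The same construction on the spheres $|x|=r$, with $r$ near $1$, gives operators $R=R_v^\pm(r)$ such that $h\partial_ru=Ru$ for the corresponding part of $u$. The equation for $u$ then implies
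$$h\partial_rR+R^2+\frac{h(d-1)}rR+\frac{h^2}{r^2}\Delta_S+1=h^2v.$$
Subtract the same equation for $v=0$ and compare leading symbols. At $r=1$ we find that $R_v^\pm-R_0^\pm\in h^2\Psi$, with leading symbol $h^2v/(\pm2i\sin\alpha)$. Therefore $(R_v^\pm)^{-1}-(R_0^\pm)^{-1}$ has leading symbol $h^2v/(\pm2i\sin^3\alpha)$. By (9.3), this gives (c).

*Reflections.* Let the Neumann source $z$ be microlocalized in $\mathcal U$. Put $z_n=hU_v^nz$, and let $u_n$ be the solution (9.2) with $w=(E_v^-)^{-1}z_n$.

The entry part of $\partial_\nu u_0$ is $z$. For $n\ge1$, the exit part of $h\partial_\nu u_{n-1}$ is $-z_n$, and it cancels the entry part of $h\partial_\nu u_n$. Thus the $u_n$, multiplied by $e^{-it/h}$ and superposed in the frequency $1/h$, are the reflected solutions in (B). Their total boundary value at the $n$-th reflection is
$$J_v^-(E_v^-)^{-1}z_n-J_v^+(E_v^+)^{-1}z_n=2ih\,W_vU_v^nz .$$

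In the time domain the $n$-th term is singular only at $t=2n\sin\alpha$. For small $\delta$, the function $\rho$ equals $1$ near these times if $n=N$, and vanishes near them if $n\ne N$. Hence (B) gives, for the operator $K_v$ with kernel (3.3),
$$K_v\,\chi(h\Lambda)=2ih\,W_vU_v^N\chi(h\Lambda)+O(h^\infty).\tag{9.4}$$

*The remaining rays.* By (A) and Lemma 3.1, the part of the wave front set of $\rho\,\mathcal N_v$ lying over $x=y$ comes only from rays with $p=b$. Since $\chi=1$ near $b$, the kernel of $K_v(I-\chi(h\Lambda))$ is $O(h^\infty)$ on the diagonal. So
$$\sigma_v(h)=\operatorname{tr}\bigl(YK_v\,\chi(h\Lambda)\bigr)+O(h^\infty).$$
Now (3.4) follows from (9.4). ∎

## 10. Proofs of Lemmas 4.1 and 4.2

*Proof of Lemma 4.1.* Let $x(t)$ be the great circle determined by $(x,\xi)$. The chord consists of the points $(p/\cos\psi)\,x(\alpha+\psi)$ with $|\psi|\le\alpha$. Therefore
$$Xv=\int_{-\alpha}^\alpha v\Bigl(\frac p{\cos\psi}\,x(\alpha+\psi)\Bigr)\frac{p\,d\psi}{\cos^2\psi}.\tag{10.1}$$
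The Funk–Hecke formula gives
$$\bigl\langle Y(x(t))\,v(r\,x(t'))\bigr\rangle_p=v_Y(r)\,P_L(\cos(t-t')).$$
By (2.3) and (4.1), it follows that
$$\bigl\langle y_j\,v(r\,x(\alpha+\psi))\bigr\rangle_p=\gamma_je^{-ij(\alpha+\psi)}v_Y(r).$$
Substituting this into (10.1) and using (4.3) proves the lemma. ∎

*Proof of Lemma 4.2.* Say that an operator has *type $j$* if it maps $\mathcal H_l$ into $\mathcal H_{l+j}$ for every $l$. The operator
$$Y_j=\frac1{2\pi}\int_0^{2\pi}e^{-ijt}e^{it\Lambda}\,Y\,e^{-it\Lambda}\,dt$$
has type $j$. By Egorov's theorem, on $\mathcal U$ it belongs to $\Psi$ and has principal symbol $y_j$.

For $l>L$, the space $Y\mathcal H_l$ is contained in the sum of those $\mathcal H_{l+j}$ for which $\gamma_j\ne0$. By Schur's lemma, $U_0$ and $W_0$ act as scalars on each $\mathcal H_l$. Thus $\chi(h\Lambda)YW_0$ is a finite sum of the operators $\chi(h\Lambda)Y_jW_0$, of types $j$ with $0<|j|\le L$.

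Let $Z\in\Psi$ have such a type $j$, and compact microsupport in $\mathcal U$. Its principal symbol $z$ satisfies $z\circ g_t=e^{ijt}z$. Hence $U_0^{-1}ZU_0$ has type $j$ and principal symbol $e^{2ij\alpha}z$.

Put $Z_1=Z\,\phi_j(h\Lambda)$, where $\phi_j(p)=(1-e^{2ij\alpha})^{-1}$ near the microsupport of $Z$. Then
$$Z-(Z_1-U_0^{-1}Z_1U_0)$$
belongs to $h\Psi$ and again has type $j$, with no larger microsupport. Iterating this step and summing asymptotically, we obtain $C$ satisfying (4.4). Its principal symbol is
$$c=\frac{\chi(p)}{\sin\alpha}\sum_{j\ne0}\frac{y_j}{1-e^{2ij\alpha}}.$$
Since $c'=c\circ\beta$, formula (4.5) follows from (4.2). ∎

## 11. Proof of Lemma 6.1

Use the variables $t=r_0^2-p^2$ and $s=r_0^2-r^2$. Write $\hat k(t,s)$ and $\hat f(s)$ for $k$ and $f$ in these variables. Then (6.1) becomes
$$\int_0^t\hat k(t,s)\hat f(s)(t-s)^{-1/2}ds=0.$$
Multiply by $(\tau-t)^{-1/2}$ and integrate over $0<t<\tau$. We obtain
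$$\int_0^\tau\tilde k(\tau,s)\hat f(s)\,ds=0,\qquad\tilde k(\tau,s)=\int_0^1\frac{\hat k(s+\vartheta(\tau-s),s)}{\sqrt{\vartheta(1-\vartheta)}}\,d\vartheta.$$
The kernel $\tilde k$ is smooth, and $\tilde k(\tau,\tau)=\pi\hat k(\tau,\tau)$. Differentiating in $\tau$, we find for small $\tau>0$ that
$$|\hat f(\tau)|\le C\tau^{-\mu}Q(\tau),\qquad Q(\tau)=\int_0^\tau|\hat f(s)|\,ds.$$
Thus $Q'\le C\tau^{-\mu}Q$, and so
$$Q(\tau)\le Q(\tau_1)\exp\Bigl(C\int_{\tau_1}^\tau s^{-\mu}ds\Bigr),\qquad0<\tau_1<\tau.\tag{11.1}$$

Let $\tau_1\to0$. The exponential factor in (11.1) is bounded if $\mu=0$. It is $O(\tau_1^{-C})$ if $\mu=1$, and $O(\exp(C\tau_1^{1-\mu}))$ if $\mu\ge2$. In each of the cases (a), (b), (c), the right-hand side of (11.1) therefore tends to zero. Hence $Q(\tau)=0$ for small $\tau$. ∎
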